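# Integral Points on Semiabelian Varieties Minus Divisors: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of Vojta's theorem that the integral points on the complement of a divisor in a semiabelian variety lie on finitely many translated semiabelian subvarieties contained in that complement. The proof uses one auxiliary polynomial and one application of Faltings' product theorem. It does not use the Mordell–Lang theorem, Faltings' approximation theorem, or toric completions.

&nbsp;

A group variety $A$ is **semiabelian** if, over some larger field, it is an extension
$$0\to T\to A\xrightarrow{\ \rho\ }A_0\to0\tag{0.1}$$
of an abelian variety $A_0$ by a torus $T=\mathbb G_m^\mu$. Fix a number field $k$ and a finite set $S$ of places that includes the archimedean ones, and write $R_S$ for the ring of $S$-integers. As in [V2], a **model** of a quasi-projective $k$-variety is an integral scheme with that generic fiber, quasi-projective and surjective over $\operatorname{Spec}R_S$.

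Our aim is a new proof of the main theorem of [V2].

**Theorem 0.2** (Vojta). *Suppose that $A$ is a semiabelian variety over $k$, that $V$ is the complement of the support of an effective divisor $D$ on $A$, and that $\mathcal V$ is a model of $V$. Then $\mathcal V(R_S)=\bigcup_i\mathcal B_i(R_S)$ for finitely many subschemes $\mathcal B_i\subseteq\mathcal V$ whose generic fibers are translated semiabelian subvarieties of $A$.*

Faltings [F] proved the abelian case by means of an approximation theorem. Vojta's proof has three parts:

- the Mordell–Lang theorem for semiabelian varieties [V1];
- a toric completion adapted to $D$, together with a blowing-up of $A_0$;
- an approximation theorem [V2, Thm. 3.6], which uses the singular metrics, the Faltings complex and the induction on product subvarieties of [V1].

Here the first two parts are replaced by a short argument about subsums of an equation of $D$. The approximation theorem is reproved, as Theorem 4.3, with two changes. First, an extra variable in $A\times T$ turns the auxiliary section into an ordinary polynomial. Second, a Noether normalization over the field of sequences of small height removes the induction. Beyond textbook facts about heights and algebraic groups, we quote only Siegel's lemma and the product theorem. Both are general statements in which no group variety appears, and the proof in [V2] also ends with the product theorem.

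Much is borrowed. The use of several points with widely spaced heights, and of a function with large index along a product of divisors, comes from Faltings' extension [F] of Vojta's method. The different scalings of the abelian and toric parts are from [V1]. Corollary 4.4 corresponds to the projection onto a boundary orbit in [V2, §4]; for tori it follows from the theorem on sums of $S$-units [E1], and the use of subsums is familiar from [La]. Working with polynomials and Eisenstein's estimates follows Bombieri [B] and Rémond [Re2]. Sequences of small height come from the theory of moving targets [RV], and ultrapowers were used for Siegel's theorem in [RR]. The closest recent work is Levin's [Le] on abelian surfaces. It already imposes linear conditions by evaluation at torsion points, and it extracts a hypersurface from a single use of the product theorem.

Levin also reports that proofs of Vojta's general conjecture were announced in December 2026, by Alpöge and a collaborator and by OpenAI. That far stronger statement implies Theorem 0.2, as noted in [V2]. I have not seen those proofs, and nothing below depends on them.

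Section 1 motivates two steps of the argument. Section 2 sets up heights on $A$, and Section 3 constructs local parameters along a sequence of points. Section 4 proves the approximation theorem, and Section 5 deduces Theorem 0.2.

## §1. Two examples

These examples are not needed for the proof.

**Example 1.1.** On $\mathbb G_m^2$ let $D$ be the divisor of $f=1+x^2+x^3+x^2y$. On the line $1+x+y=0$ the last three terms cancel, so every solution of the unit equation is an integral point. In [V2] such subvarieties are handled by the Mordell–Lang theorem. Section 5 instead treats $x^3+x^2y$, which equals the unit $-x^2$ on the line, by the same argument as $f$.

**Example 1.2.** Let $P$ be a point of infinite order on an elliptic curve $E$, and put $x_j=(2^{j^2},jP)\in\mathbb G_m\times E$. Both factors have height of order $j^2$, so for large $a$ no multiple of $x_j$ approximates $x_{aj}$ in height. However,
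$$x_{aj}=ay+a^2s,\qquad y=(1,jP),\quad s=(2^{j^2},0).$$
The pair $(y,s)$ is the extra variable of Section 4.

## §2. Weights and heights on semiabelian varieties

*In this section and in Section 4, the sequence (0.1) is defined over $k$.*

Absolute values extend the standard ones on $\mathbb Q$. A sum $\sum_v$ runs over the places of a number field $k'\supseteq k$ over which the data are defined, and the term at $v$ carries the factor $n_v=[k'_v:\mathbb Q_v]/[k':\mathbb Q]$. For a nonzero vector $x$ we write $|x|_v$ for the maximum norm and put $h(x)=\sum_v\log|x|_v$. The height of a polynomial is that of its coefficient vector, and the height of a number $c$ is $h(1,c)$.

The symbol $C_v$ denotes constants $\ge1$ that depend only on the place of $k$ below $v$ and equal $1$ for almost all such places. Line sheaves on $A_0$ carry locally bounded metrics $\|\cdot\|_v$ that come from a model for almost all $v$. We pull these metrics back to $A$.

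The group law is written additively, also on $T$, and the characters of $T$ are written $s\mapsto s^m$ for $m\in\mathbb Z^\mu$. We have $\rho_*\mathcal O_A=\bigoplus_m\mathcal M_m$, where $\mathcal M_m$ consists of the functions with $\phi(x+s)=s^m\phi(x)$. The map $m\mapsto\mathcal M_m$ is a homomorphism to $\operatorname{Pic}^0A_0$, and such homomorphisms classify the extensions (0.1) [Se, Ch. VII].

Give $\mathcal M_m$ its canonical metrics [BG, §9.5]. Define $\lambda_v\colon A(\bar k_v)\to\mathbb R^\mu$ by
$$|\phi(x)|_v=\|\phi(\rho x)\|_v\exp\langle m,\lambda_v(x)\rangle\tag{2.1}$$
for local sections $\phi$ of $\mathcal M_m$. The group law of $A$ identifies the pull-back of $\mathcal M_m$ under addition with $\mathcal M_m\boxtimes\mathcal M_m$, and this is an isometry for the canonical metrics. Hence $\lambda_v$ is a homomorphism. On $T$ it is the usual logarithmic map. On a finitely generated subgroup of $A(k)$ it vanishes for almost all $v$. The product formula gives
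$$\sum_v\langle m,\lambda_v(x)\rangle=h_{\mathcal M_m}(\rho x).\tag{2.2}$$

**Definition 2.3.** Let $\mathcal L$ be a line sheaf on $A_0$. A section $f$ of $\rho^*\mathcal L$ is a finite sum $\sum f_m$ with $f_m\in H^0(A_0,\mathcal L\otimes\mathcal M_m)$. The nonzero $f_m$ are its **terms**, the corresponding $m$ are its **weights**, and a **subsum** is the sum of a nonempty set of terms.

**Twisting** by $m$ means replacing $\mathcal L$ by $\mathcal L\otimes\mathcal M_m$. This leaves $\rho^*\mathcal L$ unchanged, subtracts $m$ from every weight, and multiplies $\|f(x)\|_v$ by $\exp(-\langle m,\lambda_v(x)\rangle)$.

**Lemma 2.4.** *Suppose that $0$ is a weight of $f$. After a finite extension of $k$, there are a semiabelian quotient $A'$ of $A$, with abelian part $\rho'\colon A'\to A_0'$, an ample sheaf $\mathcal L'$ on $A_0'$ pulling back to $\mathcal L$, and a section $f'$ of $\rho'^*\mathcal L'$ with the following properties. The terms of $f'$ pull back to those of $f$, and its weights generate the character group of the toric part of $A'$.*

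*Proof.* Dividing by the common kernel in $T$ of the weights, we may assume that they generate $\mathbb Z^\mu$. Let $A_1$ be the identity component of the group of translations of $A_0$ that preserve the class of $\mathcal L$, and put $A_0'=A_0/A_1$.

For each weight $m$, the sheaf $\mathcal L\otimes\mathcal M_m$ is algebraically trivial on the cosets of $A_1$. So the divisor of $f_m$ contains every coset that it meets, and $f_m$ descends to $A_0'$ together with its sheaf. For $m=0$ the descended divisor has finite stabilizer, so it is ample [Mu, §6, Application 1].

It follows that all the $\mathcal M_m$ descend. Since $\operatorname{Pic}A_0'\to\operatorname{Pic}A_0$ is injective, the descended sheaves are translation invariant and depend multiplicatively on $m$. They define an extension $A'$ of $A_0'$ whose pull-back is $A$. $\square$

Let $\mathcal L_0$ be the cube of a symmetric ample sheaf on $A_0$, so that every $\mathcal L_0\otimes\mathcal M_m$ is very ample. Let $\xi_0,\dots,\xi_N$ be the union of bases of $H^0(A_0,\mathcal L_0\otimes\mathcal M_m)$, where $m$ runs over $0$, the standard basis vectors, and their negatives.

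If $\xi_\alpha$ has weight $0$, then $\{\xi_\alpha\neq0\}\subseteq A$ is affine, and its ring is generated by the $\xi_\beta/\xi_\alpha$. Thus the $\xi_\alpha$ embed $A$ in $\mathbb P^N$, as the part of its closure $\bar A$ where some coordinate of weight $0$ is nonzero. Write $|\cdot|$ for the maximum norm on $\mathbb R^\mu$. By (2.1), up to factors $C_v$,
$$\max_\alpha\|\xi_\alpha(x)\|_v\asymp\exp|\lambda_v(x)|,\qquad\max_{\xi_\alpha\text{ of weight }0}\|\xi_\alpha(x)\|_v\asymp1.\tag{2.5}$$
If $\hat h_0$ is the Néron–Tate height of $\mathcal L_0$, the height in this embedding therefore satisfies
$$h(x)=\hat h(x)+O(1),\qquad\hat h(x):=\hat h_0(\rho x)+\sum_v|\lambda_v(x)|.\tag{2.6}$$
The function $\hat h$ is invariant under translation by torsion points, and $\hat h(x\pm y)\le2\hat h(x)+2\hat h(y)$.

**Lemma 2.7.** *There is a finite set $\mathcal F$ of $(N+1)$-tuples of forms over $k$, of some bidegree $(p,p)$, such that on $A\times A$ each $\Phi(x,c)$, $\Phi\in\mathcal F$, is a possibly zero multiple of the coordinate vector of $x-c$. For each place $w$ of $k$ there is a constant $C$ such that*
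$$\max_{\Phi\in\mathcal F}|\Phi(x,c)|_w\ge|x|_w^p\,|c|_w^p\exp\bigl(-C(1+|\lambda_w(x)|+|\lambda_w(c)|)\bigr)$$
*for all $x,c\in A(\bar k_w)$.*

*Proof.* Subtraction is a morphism, so it is given on the members of a finite open cover by tuples of bihomogeneous forms. Multiplying by all monomials of suitable bidegrees makes the bidegrees equal. The proportionality extends from each open set to $A\times A$.

The common zeros of $\mathcal F$ in $\bar A\times\bar A$ lie outside $A\times A$. Let $\xi_\alpha$ and $\xi_\beta$ have weight $0$. By the Nullstellensatz, a power of $\xi_\alpha(x)\xi_\beta(c)$ lies in the ideal generated by the entries of the $\Phi$ and the equations of $\bar A\times\bar A$. Evaluate at coordinate vectors of norm $1$ and use (2.5). $\square$

**Lemma 2.8.** *Let the points $x_j$ lie in a finitely generated group $\Gamma\subseteq A(k)$. Let $H_j$ be strictly increasing powers of $4$ with $h(x_j)=O(H_j)$. After passing to a subsequence, there are points $b_j=(y_j,s_j)\in(A\times T)(k)$ with $\hat h(y_j)+\hat h(s_j)=O(H_j)$ and*
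$$\hat h(x_i-ay_j-a^2s_j)=o(H_i),\qquad a=\sqrt{H_i/H_j},$$
*as $j\to\infty$, uniformly in $i>j$.*

*Proof.* Choose $\Gamma_1\subseteq\Gamma$ mapping isomorphically onto a free subgroup of finite index in $\rho\Gamma$. Then $\Gamma_1\oplus(\Gamma\cap T)$ has finite index in $\Gamma$. So we may assume that $x_j=g+y_j+s_j$, with $g$ fixed, $y_j\in\Gamma_1$ and $s_j\in\Gamma\cap T$.

The form $\hat h_0\circ\rho$ is positive definite on $\Gamma_1\otimes\mathbb R$. The seminorm $\sum_v|\lambda_v|$ on $\Gamma\otimes\mathbb R$ is a norm on $(\Gamma\cap T)\otimes\mathbb R$, by the unit theorem. Hence (2.6) shows that $y_j/\sqrt{H_j}$, and then $s_j/H_j$, are bounded in $\Gamma\otimes\mathbb R$. We may assume that both converge. Then $y_i-ay_j=o(\sqrt{H_i})$ and $s_i-a^2s_j=o(H_i)$, and the assertions follow from the definition of $\hat h$. $\square$

## §3. Local parameters along a sequence

This section passes, in effect, to the smallest subvarieties of bounded degree and small height through the points of a sequence, and parametrizes them near those points. No group structure is involved.

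**Definition 3.1.** For a power series $\theta=\sum\theta_\beta t^\beta$ and $0<r\le1$, let $\|\theta\|_{v,r}$ be the sum of the numbers $|\theta_\beta|_v\,r^{|\beta|}$ if $v$ is archimedean, and their supremum otherwise. For a matrix, the sum or supremum runs over all entries. If there are several blocks of variables, each block may have its own radius.

These norms are submultiplicative, also for tensor products of matrices. If $\theta(0)=0$ and $\delta\le1$, then $\|\theta\|_{v,\delta r}\le\delta\|\theta\|_{v,r}$.

We write points of $\mathbb A^N\subseteq\mathbb P^N$ as vectors with zeroth coordinate $1$.

**Proposition 3.2.** *Let $U\subseteq\mathbb A^N$ be a closed subvariety over $k$, let $\phi\in k[U]$, and let $w$ be a place of $k$. Suppose that $x_j\in U(k)$ and $H_j\to\infty$ satisfy*
$$h(x_j)=O(H_j),\qquad\log|x_j|_w=o(H_j),\qquad0<|\phi(x_j)|_w\le\exp(-\kappa_0H_j)$$
*for some $\kappa_0>0$. After passing to a subsequence, there are integers $e,\nu\ge1$, a real $\kappa>0$, and data*
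$$z_j\in k^e,\qquad x_j(t)\in U(k[[t]]),\qquad\omega_j(t)\in k[[t]]^\nu,$$
*where $t$ is a block of $e$ variables and the column $\omega_j(t)$ has first entry $1$, with the following properties.*

(a) *We have $x_j(0)=x_j$, and each variable in $t$ is a polynomial over $k$ in the coordinates of $x_j(t)$.*

(b) *For each coordinate $\theta$ of $x_j(t)$ there is a $\nu\times\nu$ matrix $P$ of polynomials over $k$ with $\theta\,\omega_j(t)=P(z_j+t)\,\omega_j(t)$. Its entries have bounded degree, and all their coefficients have height $o(H_j)$.*

(c) *There are radii $r_{j,v}\le1$ with $\sum_v\log(1/r_{j,v})=O(H_j)$ such that $\|\theta-\theta(0)\|_{v,r_{j,v}}\le1$ for every entry $\theta$ of $x_j(t)$ or $\omega_j(t)$.*

(d) *Both $|z_j|_w$ and $|\omega_j(0)|_w$ are at most $\exp o(H_j)$. The first coordinate of $z_j$ has absolute value at most $\exp(-\kappa H_j)$ at $w$.*

(e) *For every $\Delta$ there is an $\epsilon>0$ such that, for large $j$, every nonzero polynomial over $\bar k$ of degree at most $\Delta$ vanishing at $z_j$ has height at least $\epsilon H_j$.*

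*Proof.* Fix a nonprincipal ultrafilter on the indices. It suffices to prove (a)–(e) along the ultrafilter, since these are countably many conditions and a diagonal subsequence then satisfies them in the ordinary sense.

In the ultrapower of $k$, the classes of sequences of height $o(H_j)$ and of height $O(H_j)$ form fields $\mathbb K_0\subseteq\mathbb K_1$. The $x_j$ define a point $x\in U(\mathbb K_1)$. Let $\mathcal R\subseteq\mathbb K_1$ be the $\mathbb K_0$-algebra generated by its coordinates.

The function $\theta\mapsto-\lim H_j^{-1}\log|\theta_j|_w$ is a valuation on $\mathbb K_1$. It is trivial on $\mathbb K_0$ by Liouville's inequality, and so it is nonnegative on $\mathcal R$. The elements of positive value form a prime ideal $\mathfrak p\subset\mathcal R$ containing $\phi(x)\ne0$. By Noether normalization adapted to $\mathfrak p$ [Ei, Thm. 13.3], $\mathcal R$ is finite over a polynomial ring $\mathbb K_0[z]$ in $e\ge1$ variables, the first of which lies in $\mathfrak p$.

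Let $\omega$ be a column of module generators with first entry $1$. For each coordinate $\theta$ of $x$ we have $\theta\omega=P(z)\omega$ for some matrix $P$ of polynomials over $\mathbb K_0$.

The partial derivatives with respect to $z$ extend to the fraction field of $\mathcal R$. Taylor expansion gives a $\mathbb K_0$-algebra homomorphism $\tau\colon\mathcal R\to\mathbb K_1[[t]]$ with $\tau(z)=z+t$ and $\tau(\theta)(0)=\theta$.

Let $\theta$ be an entry of $x$ or $\omega$. Choose $Q\in\mathbb K_0[Z,Y]$ with $Q(z,\theta)=0$ and $\partial_YQ(z,\theta)\neq0$. For $y=\tau(\theta)-\theta$, the equation $Q(z+t,\theta+y)=0$ can be written as
$$y=\sum_{(\beta,l)\ne(0,0),(0,1)}c_{\beta l}\,t^\beta y^l,\tag{3.2.1}$$
a finite sum with $c_{\beta l}\in\mathbb K_1$. By induction on $|\beta|$, the coefficient of $t^\beta$ in $y$ is a polynomial in the $c$'s, of degree at most $2|\beta|-1$, with nonnegative integer coefficients. The sum of these integers is at most $C^{|\beta|}$ for some $C$. Indeed, if every $c$ is replaced by $1$, then (3.2.1) has a convergent solution by the implicit function theorem.

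In particular, one finitely generated $k$-subalgebra of $\mathbb K_1$ contains $z$ and all coefficients of $\tau(x)$, of $\tau(\omega)$, of the matrices $P$, and of polynomials over $\mathbb K_0$ expressing $z$ in terms of $x$. This algebra is finitely presented. So, after representatives of its generators are chosen, evaluation at $j$ is a homomorphism to $k$ for all $j$ in a member of the ultrafilter. Let $z_j$, $x_j(t)$ and $\omega_j(t)$ be the images of $z$, $\tau(x)$ and $\tau(\omega)$. Then (a), (b) and (d) hold.

Let $c_j$ be the image of the vector consisting of $1$ and all the $c_{\beta l}$, for all entries $\theta$. The bounds following (3.2.1) give (c) with $r_{j,v}=C_v^{-1}|c_j|_v^{-2}$.

If (e) fails, there are nonzero polynomials $Q_j$ over $\bar k$, of bounded degree and height $o(H_j)$, with $Q_j(z_j)=0$. The conjugates of $Q_j$ over $k$ also vanish at $z_j$. The reduced echelon basis of their span is Galois invariant, so it is defined over $k$. Its coefficients are ratios of minors of bounded order, so they have height $o(H_j)$. Taking one basis element for each $j$ gives a nonzero polynomial over $\mathbb K_0$ vanishing at $z$, which is impossible. $\square$

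## §4. The approximation theorem

We begin with the two quoted results. The first is Siegel's lemma in the form of Bombieri and Vaaler [BG, Thm. 2.9.4 and 2.9.8]; see [Le, Lemma 4.2] for this formulation.

**Lemma 4.1.** *Suppose that a subspace of $k^l$ has dimension at least $l/2$ and is cut out over $\bar k$ by linear forms of height at most $h_0$, where $h_0\ge0$. Then it contains a nonzero vector of height at most $h_0+\frac12\log l+O_k(1)$.*

Let $t=(t_1,\dots,t_n)$ consist of $n$ blocks of $e$ variables. Relative to positive integers $d_1,\dots,d_n$, the **index** of a monomial $t^\beta$ is $\sum|\beta_i|/d_i$. The index of a nonzero power series is the least index of a monomial occurring in it.

**Theorem 4.2** (product theorem; [F, §3], [E2], [Re1]). *Given $n\ge2$, $e\ge1$ and $0<\epsilon\le1$, there is a constant $c$ with the following property. Suppose that $d_i/d_{i+1}\ge c$ for $1\le i<n$. Let $Q(Z_1,\dots,Z_n)$ be a nonzero polynomial over $\bar{\mathbb Q}$, of degree at most $d_i$ in the block $Z_i$, and let $z\in(\bar{\mathbb Q}^e)^n$. If $Q(z+t)$ has index at least $\epsilon$, then some $z_i$ lies on a proper subvariety $Y\subset\mathbb P^e$ with*
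$$\deg Y\le c,\qquad d_i\,h(Y)\le c\,(d_1+h(Q)).$$

Since the degree is bounded, $h(Y)$ may be taken to be the height of the Chow form. The usual equations derived from the Chow form then give a nonzero polynomial vanishing at $z_i$, of bounded degree and of height at most $h(Y)+O(1)$.

The next theorem is a form of [V2, Thm. 3.6].

**Theorem 4.3.** *Let $f$ be a section of $\rho^*\mathcal L$, and let $w$ be a place of $k$. Let $x_j$ be points of a finitely generated subgroup of $A(k)$ with $f(x_j)\ne0$. Suppose that $H_j\to\infty$, $h(x_j)=O(H_j)$, and $\lambda_w(x_j)=o(H_j)$. Then*
$$\log\|f(x_j)\|_w=o(H_j).$$

*Proof.* The upper bound follows from (2.1). Suppose that $\log\|f(x_j)\|_w\le-2\kappa_0H_j$ along a subsequence, with $\kappa_0>0$. We pass to further subsequences freely.

By (2.5) we may assume that $\xi_0$ has weight $0$ and that $\|\xi_0(x_j)\|_w$ is bounded away from zero. Put $U=\{\xi_0\ne0\}\subseteq A$, and write its points as vectors with zeroth coordinate $1$. Then $\log|x_j|_w=o(H_j)$. For large $l$ the sheaf $\mathcal L_0^l\otimes\mathcal L^{-1}$ is globally generated, so we may assume that one of its sections $\sigma$ vanishes at no $\rho x_j$. Proposition 3.2 now applies to $\phi=f\sigma/\xi_0^l$.

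We may also assume that the $H_j$ are powers of $4$ with $H_{j+1}/H_j\to\infty$, and that the conclusion of Lemma 2.8 holds.

Put
$$W=A\times T,\qquad q=\dim W=\dim A_0+2\mu,\qquad n=q+1.$$
Since $e\ge1$, we have $\dim A\ge1$ and $n\ge2$. Let $K$ and $M$ be positive integers, to be chosen in that order. Take the terms $j,\dots,j+n$ of the sequence and relabel them $0,\dots,n$.

*From now on, $o(\cdot)$ refers to $j\to\infty$ with $K$ and $M$ fixed. The constants $C$, $C_v$ and those in $O(\cdot)$ are independent of $j$, $K$ and $M$. All estimates are uniform in the torsion points that occur.*

Put $H=H_n$, and define positive integers $a_i=\sqrt{H_i/H_0}$ and $d_i=H/H_i$ for $0\le i\le n$. Thus
$$a_i^2d_i=d_0,\qquad d_iH_i=H,\qquad d_i=o(H).\tag{4.3.1}$$
Below, $i$ runs from $1$ to $n$. For $b=(y,s)\in W$ put
$$c_i(b)=a_iy+a_i^2s,\qquad u_i(b,t_i)=x_i(t_i)-c_i(b).$$
Let $W^\circ$ be the dense affine open set on which $y$, the $c_i(b)$ and the $u_i(b,0)$ all lie in $U$. The coordinates of $u_i$ are power series in $t_i$ with coefficients in $k[W^\circ]$.

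Choose $q$ algebraically independent functions $\eta_1,\dots,\eta_q$ among the coordinates of $y\in U$ and $s\in\mathbb G_m^\mu$. Put $|b|_v=|(1,\eta(b))|_v$ and $h(b)=\sum_v\log|b|_v$, so that $h(b)\le\hat h(y)+\hat h(s)+O(1)$.

Since $x_i(t_i)=u_i+c_i(b)$, property 3.2(a) allows us to choose $e$ coordinates of $u_i$ that are algebraically independent over $k(W)$. Let $\mathcal P$ be the space of polynomials $F(b;u_1,\dots,u_n)$ over $k$ that have degree at most $d_0$ in $\eta(b)$ and, for each $i$, are homogeneous of degree $Md_i$ in the zeroth and the $e$ chosen coordinates of $u_i$. Then
$$\dim\mathcal P\ge C^{-1}d_0^q\prod_i(Md_i)^e,\qquad\log\dim\mathcal P=o(H).\tag{4.3.2}$$
The blocks $t_i$ are disjoint. Hence for $F\neq0$ the series
$$E(b,t)=F\bigl(b;u_1(b,t_1),\dots,u_n(b,t_n)\bigr)\in k[W^\circ][[t]]$$
is nonzero.

For $\Phi=(\Phi_1,\dots,\Phi_n)\in\mathcal F^n$, let $G_\Phi(b,t)$ be the result of substituting $\Phi_i(x_i(t_i),c_i(b))$ for $u_i$ in $F$. If $\Phi_{i0}$ is the zeroth entry of $\Phi_i$, then
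$$G_\Phi(b,t)=E(b,t)\prod_i\Phi_{i0}\bigl(x_i(t_i),c_i(b)\bigr)^{Md_i}.\tag{4.3.3}$$

The substitution presents $G_\Phi$ as a polynomial of degree $pMd_i$ in the coordinates of each $x_i(t_i)$. In each monomial, replace these coordinates by the matrices of 3.2(b), multiplying in a fixed order within a block and taking the tensor product over the blocks. This gives a matrix $P_\Phi(b,Z)$ of order $\nu^n$. It is linear in $F$, has degree at most $CMd_i$ in $Z_i$, and satisfies
$$G_\Phi(b,t)\,\Omega(t)=P_\Phi(b,z+t)\,\Omega(t),\qquad\Omega(t)=\bigotimes_i\omega_i(t_i),\tag{4.3.4}$$
where $z=(z_1,\dots,z_n)$. Submultiplicativity gives
$$\|P_\Phi(b,\cdot)\|_{v,1}\le\|F\|_{v,1}\,|b|_v^{d_0}\prod_i\bigl(\pi_{i,v}\,|c_i(b)|_v\bigr)^{pMd_i}.\tag{4.3.5}$$
Here $\pi_{i,v}$ is $C_v$ times the maximum of $1$ and the norms of the matrices in 3.2(b), so $\sum_v\log\pi_{i,v}=o(H_i)$.

Let $Z_{i1}$ denote the first variable of the block $Z_i$.

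**Lemma 4.3.6.** *If $M$ is large in terms of $K$, there is a nonzero $F\in\mathcal P$ with $\sum_v\log\|F\|_{v,1}=o(H)$ such that, for all $\Phi\in\mathcal F^n$ and $b\in W^\circ(\bar k)$, the entries of $P_\Phi(b,Z)$ lie in the ideal*
$$\bigl(Z_{11}^{Kd_1},\dots,Z_{n1}^{Kd_n}\bigr).$$

*Proof.* The requirement is that at most $C\prod_iKd_i(Md_i)^{e-1}$ coefficients vanish as functions of $b$. Each such function has degree at most $d_0$ in $\eta(b)$ and degree $pMd_i$ in the coordinates of $c_i(b)$.

If $\xi$ is a coordinate of weight $m$, then $\xi(ay+a^2s)=s^{a^2m}\xi(ay)$, and $\xi(ay)$ is a section of $\rho^*\mathcal L_0^{a^2}$ of weight $am$. Put $d=(1+npM)d_0$. By (4.3.1), multiplication by $\xi_0(y)^{d_0}\prod_i\xi_0(c_i(b))^{pMd_i}$ sends all our functions into
$$\bigoplus_{|m|,|m'|\le d}s^{m'}H^0(A_0,\mathcal L_0^d\otimes\mathcal M_m).$$
By Riemann–Roch this space has dimension at most $Cd^q$. In view of (4.3.2), the solutions $F$ form a subspace of codimension at most
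$$CM^q(K/M)^n\dim\mathcal P=(CK^n/M)\dim\mathcal P.$$
Fix $M\ge2CK^n$.

Torsion points are Zariski-dense in $W$, so over $\bar k$ this subspace is cut out by the conditions at the torsion points $b\in W^\circ$. For such $b$, the heights $h(b)$ and $h(c_i(b))$ are $O(1)$ by (2.6). Applying (4.3.5) to the monomials of $\mathcal P$ shows that the resulting linear forms have height at most $O(d_0)+\sum_ipMd_i\,o(H_i)=o(H)$. Lemma 4.1 and (4.3.2) now give $F$. $\square$

Fix this $F$.

**Lemma 4.3.7.** *For large $j$, the series $E\in k[W^\circ][[t]]$ has index less than $1$ relative to $d_1,\dots,d_n$.*

*Proof.* Suppose not. Choose a torsion point $b\in W^\circ$ with $E(b,t)\neq0$, and choose $\Phi$ with $\Phi_i(x_i,c_i(b))\ne0$ for all $i$. Since $u_i(b,0)\in U$, the last factors in (4.3.3) are units. So $G=G_\Phi(b,t)$ is nonzero and has index at least $1$.

Let $Q(Z)$ be the nonzero coefficient of lowest order in the characteristic polynomial of $P_\Phi(b,Z)$. By (4.3.4), $G$ is a nonzero root of that polynomial at $Z=z+t$, in the domain $\bar k[[t]]$. Therefore $G$ divides $Q(z+t)$, which thus has index at least $1$.

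Up to sign, $Q$ is a sum of minors of one order, at most $\nu^n$. So it has degree at most $CMd_i$ in $Z_i$, with $C$ an integer, and $h(Q)=o(H)$ by (4.3.5). Since $d_i/d_{i+1}\to\infty$, Theorem 4.2 applies with the degrees $CMd_i$ and with $\epsilon=1/(CM)$. It gives a nonzero polynomial vanishing at some $z_i$, of degree bounded independently of $j$ and of height $o(H)/d_i=o(H_i)$. This contradicts 3.2(e). $\square$

It remains to apply the product formula. Let $t^\beta$ be a monomial of least index in $E$, with coefficient $E_\beta\in k[W^\circ]$. By Lemma 4.3.7 we have $|\beta_i|\le d_i$.

Let $b_0$ be the point given by Lemma 2.8. Its torsion translates are Zariski-dense, so one of them, $b\in W^\circ$, satisfies
$$\gamma:=E_\beta(b)\neq0.$$
Write $c_i=c_i(b)$ and $u_i=x_i-c_i$. Torsion affects neither $\hat h$ nor $\lambda_v$. Hence Lemma 2.8 and the hypothesis $\lambda_w(x_i)=o(H_i)$ give
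$$h(b)=O(H_0),\quad h(u_i)=o(H_i),\quad h(c_i)=O(H_i),\quad\lambda_v(c_i)=o(H_i)\ \text{ for }v\mid w.\tag{4.3.8}$$

Call $\Phi\in\mathcal F^n$ admissible if $\Phi_i(x_i,c_i)\neq0$ for all $i$. By (4.3.3) and the minimality of $\beta$, the coefficient of $t^\beta$ in $G_\Phi(b,t)$ is $\gamma\prod_i\Phi_{i0}(x_i,c_i)^{Md_i}$. So for every place $v$, every admissible $\Phi$, and all radii $r'_{i,v}\le1$,
$$|\gamma|_v\le\|G_\Phi(b,\cdot)\|_{v,r'}\prod_i(r'_{i,v})^{-d_i}\left(\frac{|u_i|_v}{|\Phi_i(x_i,c_i)|_v}\right)^{Md_i}.\tag{4.3.9}$$
We shall compare this with
$$\Theta_v=\|F\|_{v,1}\,|b|_v^{d_0}\prod_i|u_i|_v^{Md_i}(r'_{i,v})^{-d_i}.$$

For the places $v\nmid w$ we use one fixed admissible $\Phi$. By 3.2(c), the entries of $\Phi_i(x_i(t_i),c_i)$ have norm at most $C_v|x_i|_v^p|c_i|_v^p$ at radius $r_{i,v}$. With this $C_v$, put
$$\delta_{i,v}=\frac{|\Phi_i(x_i,c_i)|_v}{C_v|x_i|_v^p|c_i|_v^p}\le1.$$
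Summed over all places,
$$\sum_v\log(1/\delta_{i,v})=p\,h(x_i)+p\,h(c_i)-h(u_i)+O(1)=O(H_i).$$
Take $r'_{i,v}=\delta_{i,v}r_{i,v}$. At this radius the same entries have norm at most $C_v|\Phi_i(x_i,c_i)|_v$, with a new $C_v$. Substituting them in $F$ and using (4.3.9), we obtain
$$|\gamma|_v\le\Theta_v\prod_iC_v^{Md_i}\qquad(v\nmid w).\tag{4.3.10}$$

For each $v\mid w$, Lemma 2.7 and (4.3.8) let us choose $\Phi$ with
$$|\Phi_i(x_i,c_i)|_v\ge|c_i|_v^p\exp(-o(H_i)).$$
Take $r'_{i,v}=r_{i,w}\exp(-\kappa H_i)$. By 3.2(c) and (d), at these radii all entries of $z_i+t_i$ and $\omega_i(t_i)$ have norm at most $\exp o(H_i)$, and the first entry of $z_i+t_i$ has norm at most $2\exp(-\kappa H_i)$. Every monomial of $P_\Phi(b,Z)$ is divisible by some $Z_{i1}^{Kd_i}$. Since $\Omega$ has first entry $1$, the first row of (4.3.4) gives
$$\|G_\Phi(b,\cdot)\|_{v,r'}\le\|P_\Phi(b,\cdot)\|_{v,1}\exp(-\kappa KH+o(H)).$$
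Together with (4.3.5) and (4.3.9), this yields
$$|\gamma|_v\le\Theta_v\exp(-\kappa KH+o(H))\qquad(v\mid w).\tag{4.3.11}$$

Our radii satisfy $\sum_v\log(1/r'_{i,v})=O(H_i)$. By Lemma 4.3.6 and (4.3.8),
$$\sum_v\log\Theta_v\le o(H)+d_0\,O(H_0)+\sum_i\bigl(Md_i\,o(H_i)+d_i\,O(H_i)\bigr)\le C_0H+o(H),$$
where $C_0$ is independent of $K$ and $M$. Summing the logarithms of (4.3.10) and (4.3.11) gives
$$0=\sum_v\log|\gamma|_v\le(C_0-n_w\kappa K)H+o(H).$$
If $K>C_0/(n_w\kappa)$, this is false for large $j$. $\square$

Without the hypothesis on $\lambda_w$, a section is still about as large as its largest term.

**Corollary 4.4.** *Let the points $x_j$ lie in a finitely generated subgroup of $A(k)$. Suppose that $H_j\to\infty$, $h(x_j)=O(H_j)$, and $\lambda_w(x_j)/H_j\to\ell\in\mathbb R^\mu$. Let $f\neq0$ be a section of $\rho^*\mathcal L$ with set of weights $I$, and suppose that no subsum of $f$ vanishes at any $x_j$. Then*
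$$\lim_{j\to\infty}\frac{\log\|f(x_j)\|_w}{H_j}=\max_{m\in I}\,\langle m,\ell\rangle.$$

*Proof.* Group the terms according to the value of $\langle m,\ell\rangle$. It suffices to treat each group, since the group with the largest value then dominates the others. After twisting, we may assume that $I$ lies in the lattice $\Lambda=\{m\in\mathbb Z^\mu:\langle m,\ell\rangle=0\}$.

Then $f$ comes from the quotient $A'$ of $A$ by the subtorus on which $\Lambda$ is trivial. The functions $\lambda_v$ for $A'$ are obtained by restricting the linear forms $\langle\cdot,\lambda_v\rangle$ to $\Lambda$. So the images $x_j'$ satisfy $\lambda_w(x_j')=o(H_j)$, and $h(x_j')=O(H_j)$ by (2.6). Theorem 4.3 applies on $A'$. $\square$

## §5. Proof of Theorem 0.2

Let $X$ be one of the finitely many irreducible components of the Zariski closure of $\mathcal V(R_S)$ in $A$, and let $\Sigma$ be the set of integral points on $X$. Then $\Sigma$ is dense in $X$, so $X$ is geometrically irreducible. For $x_0\in\Sigma$, the algebraic subgroup generated by $X-x_0$ is connected and defined over $k$, hence semiabelian. Let $B$ be its translate by $x_0$.

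It suffices to show that $B\subseteq V$. Indeed, the closure $\mathcal B$ of $B$ in $\mathcal V$ then has generic fiber $B$, and $\Sigma\subseteq\mathcal B(R_S)\subseteq\mathcal V(R_S)$.

Since $x_0\notin\operatorname{Supp}D$, we may restrict $D$ to $B$ and translate. We may also enlarge $k$. Thus we assume that (0.1) is defined over $k$ and that
$$X\text{ lies in no translate of a proper algebraic subgroup of }A.\tag{5.1}$$
We must show that $D=0$.

The variety $A$ is open in a vector bundle over $A_0$, so $\operatorname{Pic}A_0\to\operatorname{Pic}A$ is surjective. Hence $D$ is the divisor of a section $f$ of some $\rho^*\mathcal L$.

After enlarging $S$, the sequence (0.1) and the sheaf $\mathcal L$ extend over $R_S$, the inclusion $V\to A$ extends to a morphism $\mathcal V\to\mathcal A$ to the resulting group scheme, and $f$ generates the pull-back of $\mathcal L$ to $\mathcal V$. The group $\Gamma=\mathcal A(R_S)$ contains $\Sigma$, and it is finitely generated by the theorems of Dirichlet and Mordell–Weil. Moreover, $f$ is a unit on $\Sigma$ in the following sense.

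**Definition 5.2.** A section $g$ of $\rho^*\mathcal L$ is a **unit on $\Sigma$** if $\|g(x)\|_v=1$ for all $x\in\Sigma$ and all $v$ outside one finite set of places.

This property depends only on the restriction of $g$ to $X$. It is unaffected by a change of metrics or by enlarging $k$. It is also unaffected by twisting, since almost all $\lambda_v$ vanish on $\Gamma$.

**Lemma 5.3.** *If $g$ is a unit on $\Sigma$, then $g$ agrees on $X$ with one of its terms, and that term has no zero on $A$.*

*Proof.* Delete subsums that vanish on $X$ until none is left. Some terms remain, since $g$ does not vanish on $X$. Twist so that $0$ is a weight, and apply Lemma 2.4. If $A'=0$, then what remains of $g$ is a single term without zeros, as required.

Suppose that $A'\neq0$. By (5.1) the image of $X$ in $A'$ has positive dimension. Passing to $A'$, we may assume that $\dim X>0$, that $\mathcal L$ is ample, and that the set $I$ of weights of $g$ contains $0$ and generates $\mathbb Z^\mu$. It is still true that no subsum vanishes on $X$.

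Choose distinct points $x_j\in\Sigma$ at which no subsum vanishes, and put $H_j=h(x_j)$. Then $H_j\to\infty$ by Northcott's theorem. Enlarge $S$ so that $\|g(x_j)\|_v=1$ and $\lambda_v(x_j)=0$ for all $j$ and all $v\notin S$. By (2.6) we may assume that $\lambda_v(x_j)/H_j$ has a limit $\ell_v$ for each $v\in S$.

We have $h_{\mathcal L}(\rho x_j)+\sum_v\log\|g(x_j)\|_v=0$. By Corollary 4.4,
$$\lim_{j\to\infty}\frac{h_{\mathcal L}(\rho x_j)}{H_j}+\sum_{v\in S}\max_{m\in I}\,\langle m,\ell_v\rangle=0.$$
Every summand is nonnegative, because $\mathcal L$ is ample and $0\in I$. Hence $h_{\mathcal L}(\rho x_j)=o(H_j)$, and $\langle m,\ell_v\rangle\le0$ for all $m\in I$ and $v\in S$.

By ampleness, the height of $\rho x_j$ relative to any line sheaf on $A_0$ is $o(H_j)$. So (2.2) gives $\sum_v\langle m,\ell_v\rangle=0$. It follows that $\langle m,\ell_v\rangle=0$ for all $m\in I$, and therefore every $\ell_v$ is zero. Now (2.6) gives $H_j=h(x_j)=o(H_j)$, a contradiction. $\square$

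Apply the lemma to $f$. After twisting and dividing by the resulting term, we may assume that $\mathcal L$ is trivial and that $f=1+g$, where $g$ vanishes on $X$. It remains to show that $g=0$.

Suppose that $g$ has a term $g_m$. Every term of $g$ is a nonzero section of an algebraically trivial sheaf on $A_0$. So it has no zeros, and by (2.1) it is a unit on $\Sigma$. The section $g_m-g$ agrees with $g_m$ on $X$, so it too is a unit on $\Sigma$. A second application of Lemma 5.3 gives a weight $m'\neq m$ with $g_m=-g_{m'}$ on $X$.

The quotient $g_m/g_{m'}$ is an invertible regular function on $A$, and it is nonconstant because its weight is nonzero. Every invertible regular function on a connected algebraic group is a constant multiple of a character [Ro]. Thus a nontrivial character of $A$ is constant on $X$, contrary to (5.1).

Hence $f=1$ and $D=0$. This proves Theorem 0.2. $\square$
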